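\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,esint,enumitem,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The Gelfand problem for Hessian operators]{Finite Morse index solutions of the Gelfand problem for $k$-Hessian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fully nonlinear Gelfand problem $\sigma_k(D^2u)=\lambda e^{-u}$, $k\ge2$, without symmetry assumptions. For $2k<n<2k+8$ and every smooth uniformly convex domain in $\R^n$, we prove that a family of solutions of the Dirichlet problem is uniformly bounded if and only if its Morse indices are bounded. It follows that the global branch contains infinitely many degenerate solutions, as Jacobsen and Schmitt found for the ball. In the same dimensions, no entire solution bounded above by $C(1+|x|)^\beta$ with $\beta<1$ is stable outside a compact set. Both ends of the range of dimensions are optimal. In contrast with the semilinear case, the growth condition cannot be dropped: for $k=2$ we construct a stable entire solution of polynomial growth in $\R^8$, whereas radial solutions become stable only in dimension twelve. The proofs combine radial barriers having frozen right-hand sides with a BMO estimate for solutions of bounded index and a level set inequality between consecutive Hessian measures.
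\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Gelfand problem for the $k$-Hessian operator,
\begin{equation}\label{eq:D}
\sigma_k(D^2u)=\lambda e^{-u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $\lambda>0$, and the associated equation
\begin{equation}\label{eq:E}
\sigma_k(D^2u)=e^{-u}
\end{equation}
in $\R^n$ or in a subdomain. Here $2\le k\le n$, and $\sigma_k(A)$ is the $k$th elementary symmetric function of the eigenvalues of the symmetric matrix $A$. Our hypothesis on the domain is the following.
\begin{enumerate}[label=($\Omega$)]
\item $\Omega\subset\R^n$ is bounded, smooth and convex, and the principal curvatures of $\partial\Omega$ are positive.
\end{enumerate}

A $C^2$ function is \emph{admissible} if its Hessian lies in the cone $\Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}$. By a solution we mean a smooth admissible solution, smooth up to the boundary in the case of \eqref{eq:D}. The matrix $S=(S^{ij})=\big(\frac{\partial\sigma_k}{\partial u_{ij}}(D^2u)\big)$ is then positive definite and divergence free. With $f$ denoting the right-hand side of the equation, the linearized operator is $S^{ij}\partial_{ij}+f$, and its quadratic form is
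\[
Q_u(\varphi):=\int\langle S\nabla\varphi,\nabla\varphi\rangle-\int f\varphi^2 .
\]

\begin{definition}
A solution $u$ is \emph{stable} in an open set $D$ if $Q_u\ge0$ on $C^1_c(D)$. Its \emph{Morse index} in $D$ is the largest dimension, possibly infinite, of a subspace of $C^1_c(D)$ on which $Q_u$ is negative definite. A solution of \eqref{eq:D} is \emph{degenerate} if $0$ is a Dirichlet eigenvalue of the linearized operator.
\end{definition}

If the index is at most $m$, then $u$ is stable in at least one of any $m+1$ disjoint open sets. In particular, entire solutions of finite index are stable outside some ball.

The case $k=1$ is the classical Gelfand problem for $-u$. Joseph and Lundgren \cite{JL73} showed that in a ball the branch of solutions turns infinitely often exactly when $3\le n\le9$. Farina \cite{Far07} excluded stable entire solutions for $n\le9$, and Dancer and Farina \cite{DF09} excluded entire solutions stable outside a compact set for $3\le n\le9$. In bounded domains these theorems give a priori bounds in terms of the index and infinitely many singular points on the branch \cite{Dan08,DF09}. General nonlinearities are treated in \cite{CFRS20,FZ24}. For the $p$-Laplacian and its anisotropic versions, the theorem of Dancer and Farina was recently proved by Huynh and Le \cite{HL26}; see \cite{Le26} for power nonlinearities.

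For $k\ge2$, Jacobsen \cite{Jac99} studied \eqref{eq:D} by global bifurcation. Jacobsen and Schmitt \cite{JS02} solved the radial problem and found infinitely many turns exactly when
\begin{equation}\label{eq:range}
2k<n<2k+8 .
\end{equation}
Navarro and S\'anchez \cite{NS20} proved that stable radial solutions are bounded for $n<2k+8$, for general nonlinearities. Wang and Lei \cite{WL19} studied stable radial solutions for power nonlinearities, and predicted that the radial thresholds would remain relevant without symmetry. Nonradial rigidity theorems were obtained by Dai, Fu, Gui and Qin \cite{DFGQ26} for subcritical and critical powers, and for \eqref{eq:E} when $n=2k$. They do not reach the supercritical range \eqref{eq:range}. To our knowledge, it has remained open whether the Morse index controls nonradial solutions in this range.

There are two obstacles. The first is that \cite{DF09} concludes with a differential inequality for spherical means, which uses the linearity of the Laplacian. The second is that every cutoff function in the stability inequality produces an error weighted by $\sigma_{k-1}(D^2u)$. For the $p$-Laplacian the corresponding weight $|\nabla u|^{p-2}$ is absorbed by the energy. No such absorption is possible here, and Theorem~\ref{thm:sharp}(c) shows that the universal local estimates of the semilinear theory are false.

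For the first obstacle we use the idea of Huynh and Le \cite[Section~4]{HL26}. They freeze the nonlinearity at the minimum of $u$ on each sphere, and compare $u$ with the explicit radial solutions of the frozen problem. The argument needs only the comparison principle. In our setting the barriers must be increasing in order to be admissible, and we need a quantitative version on a finite annulus (Lemma~\ref{lem:barrier}). For $n>2k$ put
\[
c_{n,k}:=\frac1n\binom nk,\qquad \lambda_s:=c_{n,k}(n-2k)(2k)^k,
\]
so that $U_s(x)=2k\log|x|-\log\lambda_s$ solves \eqref{eq:E} away from the origin. The barriers give the following analogue of \cite[Theorem~1(b)]{HL26}, in which stability plays no role.

\begin{theorem}\label{thm:exterior}
Let $n>2k$. Every solution of \eqref{eq:E} in the complement of a ball satisfies
\[
\limsup_{|x|\to\infty}|x|^{2k}e^{-u(x)}\ge\lambda_s .
\]
Equality holds for $U_s$.
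\end{theorem}

We overcome the second obstacle in two steps. The two terms of $Q_u$ have degrees $k-1$ and $k$ in $D^2u$. Hence a solution of bounded index with large oscillation is close, after normalization, to a solution of $\sigma_k(D^2v)=0$. This leads to a BMO estimate (Proposition~\ref{prop:bmo}). Given that estimate, Wolff potentials allow us to bound the integral of $\sigma_{k-1}(D^2u)$ over a sublevel set of $u$ by a small multiple of the integral of $\sigma_k(D^2u)$ over a slightly larger one (Lemma~\ref{lem:level}). The error term can then be absorbed, and we obtain a Liouville theorem.

\begin{theorem}\label{thm:outside}
Let $u$ be a solution of \eqref{eq:E} in $\R^n$ such that
\begin{equation}\label{eq:growth}
u(x)\le C(1+|x|)^\beta\qquad\text{for some }C>0\text{ and }\beta\in(0,1).
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $2k<n<2k+8$, then $u$ is not stable outside any compact set. In particular its Morse index is infinite.
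\item If $n<2k+8$, then $u$ is not stable.
\end{enumerate}
\end{theorem}

No lower bound on $u$ and no integrability of $e^{-u}$ are assumed. Our main result is for the Dirichlet problem, where no auxiliary hypothesis on the solution is needed.

\begin{theorem}\label{thm:domain}
Assume $(\Omega)$ and $2k<n<2k+8$.
\begin{enumerate}[label=(\alph*)]
\item For every $m\ge0$ there is $C=C(n,k,m,\Omega)$ such that each solution of \eqref{eq:D} of Morse index at most $m$ satisfies $\lambda+\|u\|_{L^\infty(\Omega)}\le C$. Conversely, the Morse index is bounded on every family of solutions that is bounded in $L^\infty(\Omega)$.
\item There is a connected set $\mathcal C\subset[0,\infty)\times C^2(\overline\Omega)$, consisting of $(0,0)$ and of solutions $(\lambda,u)$ of \eqref{eq:D}, on which the Morse index is unbounded. For every $j\ge1$ it contains a solution $u_j$ at which the $j$th eigenvalue of $Q_{u_j}$ is zero, and $\|u_j\|_{L^\infty(\Omega)}\to\infty$. In particular $\mathcal C$ contains infinitely many degenerate solutions.
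\end{enumerate}
\end{theorem}

Our last theorem tests the hypotheses. Let $U$ be the radial entire solution of \eqref{eq:E} with $U(0)=0$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=(\alph*)]
\item If $n\ge2k+8$, then $U$ is stable and $U\le C+2k\log(1+|x|)$.
\item If $n\le2k$, then $U$ has Morse index at most one. For $n=2k$ it equals $(k+1)\log(1+c|x|^2)$ for some $c>0$.
\item If $k=2$ and $n\ge8$, then \eqref{eq:E} has a stable solution in $\R^n$ that is bounded below and has polynomial growth.
\end{enumerate}
\end{theorem}

Parts (a) and (b) belong to the radial theory of \cite{JS02} and are included for completeness. They show that neither inequality in \eqref{eq:range} can be relaxed in Theorem~\ref{thm:outside}(a). The same holds for Theorem~\ref{thm:domain}(a), since the functions $U(Rx)-U(R)$, $R>0$, form an unbounded family of solutions in the unit ball. Part (c) shows that, for $k=2$ and $8\le n\le11$, Theorem~\ref{thm:outside} fails without a growth condition. Thus the literal analogues of the theorems of \cite{Far07,DF09} are false. The example is built around the Simons cone, in the spirit of \cite{BDG69}; see \cite{Moo25} for another link between $\sigma_2$ and minimal surfaces. We do not determine the optimal growth condition, nor whether one is needed when $k\ge3$. We also leave open whether $(\Omega)$ can be weakened to uniform $(k-1)$-convexity.

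Section~\ref{sec:prelim} lists the results on Hessian equations that we use. The BMO and integral estimates are in Section~\ref{sec:integral}. Theorems~\ref{thm:exterior}, \ref{thm:outside}, \ref{thm:domain} and \ref{thm:sharp} are proved in Sections~\ref{sec:exterior}, \ref{sec:outside}, \ref{sec:domain} and \ref{sec:sharp}, respectively. The letters $c$ and $C$ denote positive constants, which may always depend on $n$ and $k$. In Sections~\ref{sec:prelim}--\ref{sec:domain} we assume $n>2k$ unless otherwise stated.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Wan09} for the algebra of $\sigma_k$. The cone $\Gamma_k$ is convex, and
\[
\partial_iS^{ij}=0,\qquad S^{ij}u_{ij}=k\sigma_k(D^2u),\qquad \operatorname{tr}S=(n-k+1)\sigma_{k-1}(D^2u).
\]
For a solution of \eqref{eq:E} we write
\[
f=e^{-u},\qquad d\mu=f\,dx,\qquad d\nu=\sigma_{k-1}(D^2u)\,dx .
\]
If $u$ is stable in $D$, the trace identity gives
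\begin{equation}\label{eq:stab}
\int\eta^2\,d\mu\le C\int|\nabla\eta|^2\,d\nu\qquad\text{for }\eta\in C^1_c(D).
\end{equation}
If there is a $C^2$ function $z>0$ in $D$ with $S^{ij}z_{ij}+fz\le0$, then $u$ is stable in $D$, as one sees on multiplying by $\varphi^2/z$. The rescaling $u\mapsto u(x_0+\rho\,\cdot)-2k\log\rho$ preserves \eqref{eq:E} and the Morse index. In any dimension, a stable entire solution remains one when it is regarded as a function of more variables, since $S$ only acquires an additional nonnegative diagonal block. Finally, for $V=V(r)$ with $r=|x|$,
\begin{equation}\label{eq:radial}
\sigma_k(D^2V)=c_{n,k}\,r^{1-n}\big(r^{n-k}(V')^k\big)',
\end{equation}
and $V$ is admissible wherever $V'$ and this expression are positive.

The first lemma collects the classical estimates. Part (i) is due to Caffarelli, Nirenberg and Spruck \cite{CNS85}; see also \cite{CW01} and \cite[Section~3]{Wan09}. Parts (ii) and (iii) are \cite[Theorems~3.2 and~1.5]{CW01}; see also \cite{Tru97}.

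\begin{lemma}\label{lem:classical}
\begin{enumerate}[label=(\roman*)]
\item Assume $(\Omega)$, let $\varphi\in C^{3,1}(\overline\Omega)$, and let $g(x,t)>0$ be locally $C^{1,1}$ on $\overline\Omega\times\R$. If $g$ does not depend on $t$, the problem $\sigma_k(D^2v)=g(x,v)$ in $\Omega$, $v=\varphi$ on $\partial\Omega$, has a unique admissible solution in $C^3(\overline\Omega)$. For general $g$, such solutions are bounded in $C^{3,1/2}(\overline\Omega)$ in terms of $\Omega$, $\varphi$, $\|v\|_\infty$, and the infimum and $C^{1,1}$ norm of $g$ on $\overline\Omega\times[\min v,\max v]$.
\item Let $v$ be smooth and admissible in $B_r$. If $\sigma_k(D^2v)$ is constant, then $|\nabla v(0)|\le Cr^{-1}\osc_{B_r}v$. If $\sigma_k(D^2v)=\lambda e^{-v}$, then $|\nabla v(0)|$ is bounded in terms of $r$, $\lambda$ and $\sup|v|$.
\item Let $v,w$ be admissible near the closure of a bounded domain $D$, with $v$ smooth, $\sigma_k(D^2v)=\lambda e^{-v}$, $v<w$ in $D$, and $v=w$ on $\partial D$. Then $(w-v)^4|D^2v|$ is bounded in $D$ in terms of $\lambda$ and the $C^1(\overline D)$ norms of $v$ and $w$.
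\end{enumerate}
\end{lemma}

An upper semicontinuous function $v\not\equiv-\infty$ is \emph{$k$-convex} if every $C^2$ function touching it from above has Hessian in $\overline{\Gamma_k}$ at the contact point. Such a function is subharmonic. It has a Hessian measure $\mu_k[v]\ge0$, equal to $\sigma_k(D^2v)\,dx$ when $v\in C^2$. Its Wolff potential is
\[
W_v(x,r):=\int_0^r\big(s^{2k-n}\mu_k[v](B_s(x))\big)^{1/k}\,\frac{ds}s .
\]

\begin{lemma}\label{lem:potential}
\begin{enumerate}[label=(\roman*)]
\item A sequence of $k$-convex functions that is bounded in $L^1_{\rm loc}$ has a subsequence converging in $L^1_{\rm loc}$ to a $k$-convex function, and the Hessian measures converge weakly along it.
\item If $v\le0$ is admissible in $B_{2r}(x)$ and $1\le l\le k$, then $\int_{B_r(x)}\sigma_l(D^2v)\le Cr^{n-2l}\big(\fint_{B_{2r}(x)}|v|\big)^l$.
\item If $v\le0$ is $k$-convex in $B_{4r}(x)$, then $|v(x)|\le C\inf_{B_r(x)}|v|+CW_v(x,2r)$.
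\item If $v,w\in C(\overline D)$ are $k$-convex in a bounded domain $D$, $\mu_k[v]\ge\mu_k[w]$, and $v\le w$ on $\partial D$, then $v\le w$ in $D$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are due to Trudinger and Wang \cite[Theorems~1.1 and~3.1]{TW99}, part (iii) is due to Labutin \cite{Lab02}, and part (iv) is \cite[Theorem~3.1]{TW97}.

We measure oscillation by the quantities
\[
\omega_v(x,r):=\sup_{B_r(x)}v-\fint_{B_r(x)}v,\qquad [v]_D:=\sup\{\omega_v(x,r):B_r(x)\subset D\}.
\]
If $B_s(y)\subset B_r(x)$, averaging $\sup_{B_r(x)}v-v\ge0$ over the smaller ball gives
\begin{equation}\label{eq:nested}
\Big(\sup_{B_r(x)}v-\sup_{B_s(y)}v\Big)+\omega_v(y,s)\le(r/s)^n\omega_v(x,r).
\end{equation}
For admissible $v$, parts (ii) and (iii) of Lemma~\ref{lem:potential}, applied to $v$ minus its supremum, therefore give
\begin{gather}
\int_{B_r(x)}\sigma_l(D^2v)\le Cr^{n-2l}\omega_v(x,2r)^l\qquad(1\le l\le k),\label{eq:morrey}\\
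\sup_{B_r(x)}v-v(x)\le C_*\big(\omega_v(x,r)+W_v(x,r)\big),\label{eq:wolff}
\end{gather}
with $C_*=C_*(n,k)$. We also need a standard consequence of the gradient estimate.

\begin{lemma}\label{lem:maximal}
A $k$-convex function $v$ on $\R^n$ with $\mu_k[v]=0$ that satisfies \eqref{eq:growth} is constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:potential}(iii), $v$ is finite. Applying the same estimate to $v-\sup_{B_{5r}(x)}v$ at the points of $B_r(x)$, we get
\[
\osc_{B_r(x)}v\le C\Big(\sup_{B_{5r}(x)}v-v(x)\Big).
\]
Hence $v$ is continuous, and $\osc_{B_R}v\le CR^\beta$ for $R\ge1$.

Let $v_\varepsilon$ be the admissible solution of $\sigma_k(D^2v_\varepsilon)=\varepsilon$ in $B_R$ with smooth boundary values within $\varepsilon$ of $v$. By comparison, $v_\varepsilon\le v+\varepsilon$. The function $v-v_\varepsilon+\varepsilon^{1/k}|x|^2$ has no interior maximum, since at such a point $D^2v_\varepsilon-2\varepsilon^{1/k}I\in\overline{\Gamma_k}$, which forces $\sigma_k(D^2v_\varepsilon)\ge2^k\varepsilon$. Thus $v_\varepsilon\to v$ uniformly in $B_R$. By Lemma~\ref{lem:classical}(ii), the Lipschitz constant of $v$ in $B_{R/2}$ is at most $CR^{\beta-1}$. Now let $R\to\infty$.
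\end{proof}

\section{Oscillation and integral estimates}\label{sec:integral}

We say that a solution has property $(P_m)$ in $D$ if it is stable in at least one of any $m+1$ pairwise disjoint balls contained in $D$. This holds when its index in $D$ is at most $m$. The next proposition is proved by a blow-up argument of the type in \cite{Sim97}. As in \cite{FZ24}, instability can survive in the limit only at finitely many points.

\begin{proposition}\label{prop:bmo}
Let $m\ge0$ and $0<\beta<1$. There is $C=C(n,k,m,\beta)$ such that every solution of \eqref{eq:E} in $\overline{B_R}$ with property $(P_m)$ in $B_R$ satisfies
\[
\omega_u(x,r)\le C\big(1+(r/R)^\beta\omega_u(0,R)\big)\qquad\text{whenever }B_r(x)\subset B_{R/2}.
\]
\end{proposition}

\begin{proof}
We may take $R=1$. Put $d(x)=1-|x|$ and
\[
H_u(x,r):=1+\omega_u(0,1)\,r^\beta d(x)^{-n-\beta},\qquad \Lambda(u):=\sup\Big\{\frac{\omega_u(x,r)}{H_u(x,r)}:x\in B_1,\ 0<r\le d(x)\Big\}.
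\]
The number $\Lambda(u)$ is finite because $u$ is bounded, and it suffices to bound it independently of $u$. Suppose that $\Lambda(u_j)\to\infty$ for a sequence of solutions with property $(P_m)$.

\medskip\noindent\textit{Step 1: normalization.} Choose $(x_j,r_j)$ at which the quotient is at least $\Lambda(u_j)/2$. Then $a_j:=\omega_{u_j}(x_j,r_j)\to\infty$. By \eqref{eq:nested} the quotient is at most $(d(x)/r)^{n+\beta}$, so $\rho_j:=d(x_j)/(2r_j)\to\infty$. Define
\[
v_j(y):=a_j^{-1}\Big(u_j(x_j+r_jy)-\sup_{B_{r_j}(x_j)}u_j\Big).
\]
Then $\sup_{B_1}v_j=0$ and $\omega_{v_j}(0,1)=1$. If $|y|+s\le\rho_j$, then $d(x_j+r_jy)\ge d(x_j)/2\ge r_js$, and the choice of $(x_j,r_j)$ gives
\begin{equation}\label{eq:vj}
\omega_{v_j}(y,s)\le2^{n+2}\max\{1,s^\beta\}.
\end{equation}
Summing \eqref{eq:nested} over dyadic balls, we get $\sup_{B_s}v_j+\fint_{B_s}|v_j|\le Cs^\beta$ for $1\le s\le\rho_j/2$. Along a subsequence, $v_j$ converges in $L^1_{\rm loc}(\R^n)$ to a $k$-convex function $v$ satisfying \eqref{eq:growth}.

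\medskip\noindent\textit{Step 2: the limit has no Hessian mass.} By \eqref{eq:morrey}, \eqref{eq:vj} and weak convergence, $\mu_k[v](B_s(y))\le Cs^{n-2k}$ for all $y$ and $s\le\frac12$. Since $n>2k$, the measure $\mu_k[v]$ has no atoms. If it were nonzero, its support would contain $m+1$ points $y_0,\dots,y_m$. Choose $s\le\frac14$ so that the balls $B_{2s}(y_i)$ are disjoint. By $(P_m)$, there are an $i$ and a further subsequence along which $u_j$ is stable in $x_j+r_jB_{2s}(y_i)$. In terms of $v_j$, inequality \eqref{eq:stab} gives
\[
a_j\int_{B_s(y_i)}\sigma_k(D^2v_j)\le Cs^{-2}\int_{B_{2s}(y_i)}\sigma_{k-1}(D^2v_j).
\]
The right-hand side is bounded by \eqref{eq:morrey} and \eqref{eq:vj}. As $a_j\to\infty$, we obtain $\mu_k[v](B_s(y_i))=0$, contrary to the choice of $y_i$. Hence $\mu_k[v]=0$.

\medskip\noindent\textit{Step 3: conclusion.} By Lemma~\ref{lem:maximal}, $v$ is a constant. The sub-mean value inequality then gives $1=\omega_{v_j}(0,1)\le C\|v_j-v\|_{L^1(B_2)}\to0$, a contradiction.
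\end{proof}

Next we use the test functions of Crandall and Rabinowitz \cite{CR75}, localized as in \cite{Far07}.

\begin{lemma}\label{lem:test}
Let $u$ solve \eqref{eq:E} and be stable in $D$, and let $0<\alpha<4/k$. Then
\[
\int f^{1+\alpha}\eta^2\le C(n,k,\alpha)\int f^\alpha|\nabla\eta|^2\,d\nu\qquad\text{for all }\eta\in C^1_c(D).
\]
\end{lemma}

\begin{proof}
Let $I$ be the left-hand side, and put
\[
J=\int f^\alpha\eta^2\langle S\nabla u,\nabla u\rangle,\qquad X=\int f^\alpha\eta\langle S\nabla u,\nabla\eta\rangle,\qquad E=\int f^\alpha\langle S\nabla\eta,\nabla\eta\rangle,
\]
so that $|X|\le\sqrt{JE}$. Multiplying $\operatorname{div}(S\nabla u)=kf$ by $f^\alpha\eta^2$ gives $kI=\alpha J-2X$. The inequality $Q_u(f^{\alpha/2}\eta)\ge0$ reads $I\le\frac{\alpha^2}4J-\alpha X+E$. Therefore $\alpha(1-\frac{k\alpha}4)J\le C\sqrt{JE}+kE$, whence $J\le CE$ and $I\le CE$. Finally $S\le C\sigma_{k-1}(D^2u)\,\mathrm{Id}$.
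\end{proof}

The following lemma replaces the absorption step of the quasilinear theory. It does not use stability. The covering in its proof is of the kind used in Cartan's lemma.

\begin{lemma}\label{lem:level}
Let $u$ solve \eqref{eq:E} in $\overline{B_2}$, with $[u]_{B_2}\le K$. There are $A,T_0,C_1,C$, depending only on $n,k,K$, such that for $T\ge T_0$ and $0<\rho\le1$,
\[
\nu\big(B_\rho\cap\{f>T\}\big)\le CT^{-1/k}\,\mu\big(B_{\rho+C_1T^{-1/(2k)}}\cap\{Af\ge T\}\big).
\]
\end{lemma}

\begin{proof}
Put $a:=C_*(K+k)$ and $A:=e^a$. Let $x\in B_\rho$ satisfy $f(x)>T$, and put $M(r):=\sup_{B_r(x)}u$. If $r\le\frac1{10}$ and $M(r)\le a-\log T$, then $Af\ge T$ in $B_r(x)$, and \eqref{eq:morrey} gives
\[
|B_1|\,r^nT/A\le\mu(B_r(x))\le Cr^{n-2k},\qquad\text{hence}\qquad r\le C_1T^{-1/(2k)} .
\]
Choose $T_0$ so that $C_1T_0^{-1/(2k)}<\frac1{10}$. Then $M(\frac1{10})>a-\log T$, while $M(0+)=u(x)<-\log T$. So there is $r<\frac1{10}$ with $M(r)=a-\log T$. For this radius, $r\le C_1T^{-1/(2k)}$ and $B_r(x)\subset\{Af\ge T\}$.

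By \eqref{eq:wolff}, $a<M(r)-u(x)\le C_*(K+W_u(x,r))$, so $W_u(x,r)>k$. Since $\int_0^r(s/r)^{2/k}\frac{ds}s=\frac k2$, there is $s=s_x<r$ with $\mu(B_s(x))\ge s^{n-2k}(s/r)^2$. Using \eqref{eq:morrey} with $l=k-1$, we find
\[
\nu(B_{5s}(x))\le Cs^{n-2k+2}\le Cr^2\mu(B_s(x))\le CT^{-1/k}\mu(B_s(x)).
\]
By Vitali's lemma, there is a disjoint family of the balls $B_{s_x}(x)$ whose fivefold enlargements cover $B_\rho\cap\{f>T\}$. Summing over this family proves the lemma.
\end{proof}

\begin{proposition}\label{prop:local}
Let $u$ solve \eqref{eq:E} in $\overline{B_2}$ and be stable in $B_2$, with $[u]_{B_2}\le K$. Then
\begin{equation}\label{eq:Lp}
\int_{B_{1/2}}f^{1+\alpha}\le C(n,k,K,\alpha)\qquad\text{for }0<\alpha<4/k .
\end{equation}
If moreover $n<2k+8$, then $\osc_{B_{1/4}}u+\sup_{B_{1/4}}f\le C(n,k,K)$.
\end{proposition}

\begin{proof}
Put $I(\rho)=\int_{B_\rho}f^{1+\alpha}$, and let $\frac12\le\rho<\rho+2h\le1$. Let $T_1=Lh^{-2k}$ with $L\ge\max\{T_0,C_1^{2k}\}$. We apply Lemma~\ref{lem:test}, then the bound $\nu(B_1)\le C$ for the levels $T\le T_1$, and Lemma~\ref{lem:level} for the levels $T>T_1$. This gives
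\begin{align*}
I(\rho)&\le Ch^{-2}\int_0^\infty\alpha T^{\alpha-1}\nu\big(B_{\rho+h}\cap\{f>T\}\big)\,dT\\
&\le Ch^{-2}T_1^\alpha+Ch^{-2}T_1^{-1/k}\int_0^\infty\alpha T^{\alpha-1}\mu\big(B_{\rho+2h}\cap\{Af\ge T\}\big)\,dT\\
&=CL^\alpha h^{-2-2k\alpha}+CA^\alpha L^{-1/k}I(\rho+2h).
\end{align*}
Fix $L$ so that the last coefficient is at most $\frac12$. As $I(1)<\infty$, the iteration lemma \cite[Lemma~1.1]{GG82} yields \eqref{eq:Lp}.

If $n<2k+8$, we can choose $\alpha<4/k$ with $p:=1+\alpha>\frac n{2k}$. For $x\in B_{1/4}$ and $s\le\frac14$, H\"older's inequality gives $\mu(B_s(x))\le Cs^{n-n/p}$, so $W_u(x,\frac14)\le C$. By \eqref{eq:wolff} and \eqref{eq:nested}, $\sup_{B_1}u-u(x)\le C$. This bounds the oscillation, and then $\sup_{B_{1/4}}f\le C\mu(B_{1/4})\le C$.
\end{proof}

\section{Exterior solutions}\label{sec:exterior}

For a solution defined on the sphere $\{|x|=r\}$, put
\[
u_*(r):=\min_{|x|=r}u,\qquad y(r):=r^{2k}e^{-u_*(r)},\qquad\theta:=\big(1-2^{2-n/k}\big)^{-1}>1 .
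\]
The next lemma is our version of the frozen barrier argument of \cite{HL26}.

\begin{lemma}\label{lem:barrier}
Let $b>2a>0$, and let $u$ solve \eqref{eq:E} in $\{a\le|x|\le b\}$. If $\gamma>0$ and $y\le\gamma^k\lambda_s$ on $[a,b]$, then
\[
u_*(b)\le u_*(a)+\theta\big(u_*(2a)-u_*(a)\big)^++2k\gamma\log\frac ba .
\]
\end{lemma}

\begin{proof}
\textit{The barrier.} Define $t\ge0$ by $t^{1/k}\int_a^{2a}r^{1-n/k}dr=(u_*(2a)-u_*(a))^+$, and put
\[
F(r):=\frac1{c_{n,k}}\int_a^rs^{n-1}e^{-u_*(s)}ds,\qquad V(r):=u_*(a)+\int_a^r\big(s^{k-n}(t+F(s))\big)^{1/k}ds .
\]
Since $u_*$ is continuous and $F>0$ on $(a,b]$, the function $V(|x|)$ is $C^2$ and admissible in the open annulus. By \eqref{eq:radial},
\[
\sigma_k(D^2V)=e^{-u_*(|x|)}\ge e^{-u}=\sigma_k(D^2u).
\]
Moreover $V(a)=u_*(a)$, and $V(2a)>u_*(2a)$ by the choice of $t$.

\medskip\noindent\textit{Comparison.} If $V(b)\le u_*(b)$, then $V\le u$ on both boundary spheres, hence in the annulus. This contradicts $V(2a)>u_*(2a)$. Therefore $u_*(b)<V(b)$.

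\medskip\noindent\textit{The size of the barrier.} The hypothesis on $y$ and the value of $\lambda_s$ give $F(s)\le(2k\gamma)^ks^{n-2k}$. Hence $V'(s)\le t^{1/k}s^{1-n/k}+2k\gamma/s$. We integrate from $a$ to $b$ and use $\int_a^\infty s^{1-n/k}ds=\theta\int_a^{2a}s^{1-n/k}ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
Otherwise $y\le\gamma^k\lambda_s$ on some half-line $[a,\infty)$, with $\gamma<1$. This means that $u_*(b)\ge2k\log b-C$ for $b\ge a$. Lemma~\ref{lem:barrier} gives $u_*(b)\le2k\gamma\log b+C$ for $b>2a$, and the two bounds are incompatible for large $b$. The assertion on $U_s$ follows from \eqref{eq:radial}.
\end{proof}

\section{Solutions stable outside a compact set}\label{sec:outside}

We prove that a stable annulus has bounded modulus. Stability bounds the integral of $f^{n/(2k)}$ over the whole annulus, while the barrier forces each dyadic ring to contribute a definite amount to it.

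\begin{proposition}\label{prop:annulus}
Assume \eqref{eq:range}. For all $K,M$ there is $L(K,M)>1$ with the following property. If $L\ge L(K,M)$ and $u$ solves \eqref{eq:E} in $\overline{B_L}$, with $[u]_{B_L}\le K$ and $\sup_{B_1}u\le M$, then $u$ is not stable in $\{1<|x|<L\}$.
\end{proposition}

\begin{proof}
Suppose that $L>32$ and that $u$ is stable in this annulus. All constants below depend only on $n,k,K,M$.

\medskip\noindent\textit{Step 1: pointwise bounds.} For $2\le|x|\le L/2$, we apply Proposition~\ref{prop:local}, rescaled, in $B_{|x|/2}(x)$. It gives $f(x)\le C|x|^{-2k}$ and $\osc_{B_{|x|/16}(x)}u\le C$. A chain of boundedly many such balls yields
\begin{equation}\label{eq:ring}
\osc_{\{r\le|x|\le2r\}}u\le C_0\qquad\text{for }2\le r\le L/4 .
\end{equation}

\medskip\noindent\textit{Step 2: the scale-invariant integral.} Put $\alpha=\frac n{2k}-1$. Condition \eqref{eq:range} says exactly that $0<\alpha<4/k$. Let $\eta$ be supported in $\{2\le|x|\le L/2\}$ and equal to $1$ on $\{4\le|x|\le L/4\}$, with $|\nabla\eta|\le C/|x|$. By Step~1 and \eqref{eq:morrey}, each of the two rings $\{r\le|x|\le2r\}$, $r\in\{2,L/4\}$, contributes at most $Cr^{-2k\alpha}r^{-2}r^{n-2k+2}=C$ to the right-hand side in Lemma~\ref{lem:test}. Hence
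\begin{equation}\label{eq:critical}
\int_{\{4\le|x|\le L/4\}}f^{n/(2k)}\le C .
\end{equation}

\medskip\noindent\textit{Step 3: a lower bound from the barrier.} By \eqref{eq:nested}, $u_*(2)\le M+2^nK$. Thus $y(2)\ge\varepsilon$, where $\varepsilon:=\min\{\lambda_s,e^{-M-2^nK}\}$. We claim that
\begin{equation}\label{eq:lower}
y\ge\varepsilon e^{-\theta C_0}\qquad\text{on }[2,L/4].
\end{equation}
Let $b\in[2,L/4]$ satisfy $y(b)<\varepsilon$, and let $a$ be the largest point of $[2,b]$ with $y(a)=\varepsilon$. Then $y\le\lambda_s$ on $[a,b]$, and
\[
u_*(b)\le u_*(a)+\theta C_0+2k\log\frac ba .
\]
Indeed, this follows from \eqref{eq:ring} if $b\le2a$, and from \eqref{eq:ring} and Lemma~\ref{lem:barrier} with $\gamma=1$ if $b>2a$. It is equivalent to $y(b)\ge y(a)e^{-\theta C_0}$, which proves the claim.

\medskip\noindent\textit{Step 4: conclusion.} By \eqref{eq:ring} and \eqref{eq:lower}, $f\ge c|x|^{-2k}$ for $4\le|x|\le L/4$. Then \eqref{eq:critical} gives $\log(L/16)\le C$.
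\end{proof}

\begin{corollary}\label{cor:index}
Assume \eqref{eq:range}. For all $K,M,m$ there is $L_m>1$ such that every solution of \eqref{eq:E} in $\overline{B_{L_m}}$ with $[u]_{B_{L_m}}\le K$ and $\sup_{B_1}u\le M$ has Morse index greater than $m$.
\end{corollary}

\begin{proof}
Put $R_0=1$, $R_{i+1}=R_i\,L(K,M+R_i^nK)$, and $L_m=R_{m+1}$. For $i\le m$, \eqref{eq:nested} shows that $u(R_i\,\cdot)-2k\log R_i$ is at most $M+R_i^nK$ in $B_1$. By Proposition~\ref{prop:annulus}, $u$ is unstable in each of the $m+1$ disjoint annuli $\{R_i<|x|<R_{i+1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
(a) Suppose that $u$ is stable outside a compact set. After rescaling, this set lies in $\overline{B_1}$. By local uniform ellipticity and the Poincar\'e inequality, there is $r_0\in(0,1)$ such that $u$ is stable in every ball of radius at most $r_0$ that meets $\overline{B_1}$. So every ball in which $u$ is unstable meets $\overline{B_1}$ and has radius greater than $r_0$. It therefore contains a ball of radius $r_0$ inside $B_3$. Consequently $u$ has property $(P_m)$ in $\R^n$ for $m\ge(3/r_0)^n$.

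Since $u$ is subharmonic, \eqref{eq:growth} gives $\omega_u(0,R)\le\sup_{B_R}u-u(0)\le CR^\beta$ for $R\ge1$. We apply Proposition~\ref{prop:bmo} with an exponent in $(\beta,1)$ and let $R\to\infty$. This gives $[u]_{\R^n}<\infty$. Proposition~\ref{prop:annulus} now contradicts the stability of $u$ outside $\overline{B_1}$.

(b) For $n>2k$ this is contained in (a). For $n\le2k$, a stable solution satisfying \eqref{eq:growth} would also be one in $\R^{2k+1}$, which is excluded by (a).
\end{proof}

\section{Bounded domains}\label{sec:domain}

We begin with an interior estimate. The choice of the base point in its proof is the usual doubling device; compare \cite{PQS07}.

\begin{proposition}\label{prop:interior}
Assume \eqref{eq:range}. If $u$ solves \eqref{eq:E} in $\overline{B_1}$, has Morse index at most $m$, and satisfies $\omega_u(0,1)\le N$, then $e^{-u(0)}\le C(n,k,m,N)$.
\end{proposition}

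\begin{proof}
By Proposition~\ref{prop:bmo}, $[u]_{B_{1/2}}\le K=K(n,k,m,N)$. Let $x_0$ maximize $(\frac12-|x|)f(x)^{1/(2k)}$ over $\overline{B_{1/2}}$, and call the maximum $2\ell$. Put
\[
r_0=f(x_0)^{-1/(2k)},\qquad w(x)=u(x_0+r_0x)-u(x_0).
\]
Then $w$ solves \eqref{eq:E} in $\overline{B_\ell}$, with $w(0)=0$, $e^{-w}\le4^k$, $[w]_{B_\ell}\le K$, and index at most $m$. If $\ell\ge1$, then \eqref{eq:wolff} gives $\sup_{B_1}w\le M=M(n,k,K)$, so $\ell<L_m$ by Corollary~\ref{cor:index}. In all cases $\frac12f(0)^{1/(2k)}\le2\ell<2L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Let $u$ solve \eqref{eq:D} and have index at most $m$. Then $u\le0$, and $u-\log\lambda$ solves \eqref{eq:E}. We write $f=\lambda e^{-u}$, $d\mu=f\,dx$, and $N=\|u\|_{L^1(\Omega)}$. The constants in Steps~1--3 depend only on $n,k,m,\Omega$.

\medskip\noindent\textit{Step 1: the region near the boundary.} Let $\tilde u$ be the reflection of $u$ in a hyperplane. Since $\Gamma_k$ is convex and invariant under orthogonal conjugation, $\tilde u-u$ satisfies a linear uniformly elliptic equation with bounded coefficients where both functions are defined. The method of moving planes \cite{BN91} therefore applies. It shows that $u$ decreases inwards in boundary caps that depend only on $\Omega$. Under $(\Omega)$ this has the following consequence, as in \cite{dFLN82}. There are $\delta,c>0$, depending only on $\Omega$, such that, with $D=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$, each $x\in\Omega\setminus D$ admits a set $I_x\subset D$ with $|I_x|\ge c$ and $u\le u(x)$ on $I_x$. Hence
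\begin{equation}\label{eq:mp}
\sup_\Omega f=\sup_Df,\qquad\mu(\Omega)\le C\mu(D).
\end{equation}

\medskip\noindent\textit{Step 2: an $L^1$ bound.} Let $\mathbf n$ be the outer normal, and let $H_{k-1}\ge c$ be the $(k-1)$th elementary symmetric function of the principal curvatures of $\partial\Omega$. On the boundary, $\langle S\mathbf n,\mathbf n\rangle=|\nabla u|^{k-1}H_{k-1}$. The divergence theorem gives $k\mu(\Omega)=\int_{\partial\Omega}|\nabla u|^kH_{k-1}$. If $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\partial\Omega$, then
\begin{equation}\label{eq:L1}
N=\int_\Omega\zeta\,\Delta u\le C\int_\Omega\Delta u=C\int_{\partial\Omega}|\nabla u|\le C\mu(\Omega)^{1/k}.
\end{equation}

For $x\in D$ we have $\omega_u(x,\delta/2)\le CN$, so $[u]_{B_{\delta/4}(x)}\le C(1+N)$ by Proposition~\ref{prop:bmo}. Let $s\le\delta/16$, and let $\{x_i\}$ be a maximal $s$-separated subset of $D$. It has at most $Cs^{-n}$ points, and the balls $B_s(x_i)$ cover $D$. Each ball $B_{2s}(x_i)$ meets at most $9^n$ balls of the family $\{B_{2s}(x_l)\}$. Hence $u$ is unstable in at most $9^nm$ of them. For these we use \eqref{eq:morrey} with $l=k$, and get $\mu(B_s(x_i))\le Cs^{n-2k}(1+N)^k$. For the others, \eqref{eq:stab} and \eqref{eq:morrey} with $l=k-1$ give $\mu(B_s(x_i))\le Cs^{n-2k}(1+N)^{k-1}$. Together with \eqref{eq:mp} and \eqref{eq:L1}, this yields
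\[
N^k\le Cs^{n-2k}(1+N)^k+Cs^{-2k}(1+N)^{k-1},
\]
with $C$ independent of $s$. Fixing $s$ small, we conclude that $N\le C$.

\medskip\noindent\textit{Step 3: the uniform bound.} Proposition~\ref{prop:interior}, rescaled to the balls $B_{\delta/2}(x)$ with $x\in D$, now gives $\sup_Df\le C$. By \eqref{eq:mp}, $\lambda e^{\|u\|_\infty}=\sup_\Omega f\le C$. Thus $\lambda\le C$, and comparison with a quadratic polynomial gives $\|u\|_\infty\le C$.

\medskip\noindent\textit{Step 4: the converse.} Write $\lambda=\kappa^k$ and $u=\kappa v$. Then \eqref{eq:D} becomes
\begin{equation}\label{eq:kappa}
\sigma_k(D^2v)=e^{-\kappa v}\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
which also makes sense for $\kappa=0$. Let $v_0$ be the solution for $\kappa=0$. Let $e_j(\kappa,v)$ be the $j$th Dirichlet eigenvalue of $-\operatorname{div}(S(D^2v)\nabla\,\cdot)-\kappa e^{-\kappa v}$. For $\kappa>0$, the eigenvalues of $Q_u$ are $\kappa^{k-1}e_j$.

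Suppose that $\|u\|_\infty=\kappa\|v\|_\infty\le M$. By comparison, $e^{M/k}v_0\le v\le v_0$, so $v$ and $\kappa$ are bounded in terms of $M$ and $\Omega$. Lemma~\ref{lem:classical}(i) bounds $v$ in $C^3(\overline\Omega)$. Since $\sigma_k(D^2v)\ge1$, the Hessian stays in a compact subset of $\Gamma_k$, and $S(D^2v)\ge c\,\mathrm{Id}$. Hence $e_j\to\infty$ as $j\to\infty$, uniformly over all such solutions. This completes the proof of (a).

\medskip\noindent\textit{Step 5: the branch.} For $\kappa\ge0$ and $v\in C^2(\overline\Omega)$, let $\mathcal T(\kappa,v)$ be the admissible solution $w$ of $\sigma_k(D^2w)=e^{-\kappa v}$ with zero boundary values. By Lemma~\ref{lem:classical}(i) and uniqueness, $\mathcal T$ is a compact continuous map into $C^2(\overline\Omega)$, and $\mathcal T(0,\cdot)\equiv v_0$. Its fixed points are smooth by Schauder theory, and they are the solutions of \eqref{eq:kappa}. By the Leray--Schauder continuation theorem \cite{Rab71}, the component $\mathcal C'$ of $(0,v_0)$ in the set of fixed points is unbounded; compare \cite{Jac99}. Let $\mathcal C$ be its image under $(\kappa,v)\mapsto(\kappa^k,\kappa v)$.

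By Step~4, $\|u\|_\infty$ is unbounded on $\mathcal C$. By Step~3, so is the Morse index. Each $e_j$ is continuous on the connected set $\mathcal C'$, is positive where $\kappa=0$, and is negative somewhere. So it vanishes at a point with $\kappa>0$, which gives $u_j$. The last assertion of Step~4 shows that $\|u_j\|_\infty\to\infty$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The radial solution is determined by $c_{n,k}r^{n-k}(U')^k=\int_0^rs^{n-1}e^{-U}ds$ and $U(0)=0$. It is increasing, exists for all $r$ because $e^{-U}\le1$, and is unbounded, since otherwise $U'\ge cr$. Differentiating $U(\rho x)-2k\log\rho$ at $\rho=1$, we see that $z:=2k-rU'$ solves the linearized equation.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a) and (b)]
(a) Put $X=r^{2k}e^{-U}/\lambda_s$ and $Y=(rU'/(2k))^k$, and let a dot denote $r\,d/dr$. Then
\[
\dot X=2kX(1-Y^{1/k}),\qquad\dot Y=(n-2k)(X-Y).
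\]
As $r\to0$ we have $X\to0$ and $Y/X\to\frac{n-2k}n$, so $X^2<Y<X$ for small $r$. The orbit cannot leave this region. The point $(1,1)$ is an equilibrium. Where $Y=X<1$ we have $\dot X-\dot Y>0$. Where $Y=X^2$ and $X=e^{-s}<1$, the derivative of $\log(Y/X^2)$ is
\[
(n-2k)(e^s-1)-4k(1-e^{-2s/k})>(n-2k-8)s\ge0 .
\]
Hence $Y<1$, that is, $z>0$. This gives both the stability and the growth bound.

(b) For $n\le2k$ the function $rU'$ is strictly increasing, so $z$ has at most one zero $r_0$. If it has none, $U$ is stable. Otherwise, let $\varphi\in C^1_c(\R^n)$ have zero mean on $\{r=r_0\}$, and write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the spherical mean. The matrix $S$ has a radial eigenvalue $p(r)>0$ and a tangential eigenvalue $q(r)>0$, so $Q_U(\varphi)=Q_U(\varphi_0)+Q_U(\varphi_1)$. We have $Q_U(\varphi_0)\ge0$, because $\varphi_0(r_0)=0$ and $|z|$ is a positive solution of the linearized equation on each side of $r_0$. Since $\partial_1U$ solves the linearized equation, $w=U'>0$ satisfies
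\[
-r^{1-n}(r^{n-1}pw')'+(n-1)qr^{-2}w=e^{-U}w .
\]
Multiplying by $\varphi_1^2/w$ and using the Poincar\'e inequality on spheres, we get $Q_U(\varphi_1)\ge0$. Thus $Q_U\ge0$ on a subspace of codimension one. The formula for $n=2k$ is checked with \eqref{eq:radial}.
\end{proof}

For part (c) it suffices to take $n=8$ and $k=2$. Write $x=(x',x'')\in\R^4\times\R^4$, $r=|x|$, and $\xi=(|x'|^2-|x''|^2)/r^2\in[-1,1]$, so that $\{\xi=0\}$ is the Simons cone. We abbreviate $\sigma_2(w)=\sigma_2(D^2w)=\frac12\big((\Delta w)^2-|D^2w|^2\big)$, and we put
\[
\mathcal B(v,w):=S^{ij}(D^2v)w_{ij}=\Delta v\,\Delta w-D^2v:D^2w .
\]
Then $\sigma_2(v+w)=\sigma_2(v)+\mathcal B(v,w)+\sigma_2(w)$. If both Hessians lie in $\overline{\Gamma_2}$, then
\begin{equation}\label{eq:garding}
\mathcal B(v,w)\ge\Delta v\,\Delta w-|D^2v||D^2w|\ge2\sqrt{\sigma_2(v)\sigma_2(w)} .
\end{equation}
Let $w=w(r,\xi)$ and $\dot w=r\partial_rw$, and put
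\[
A=\ddot w-\dot w,\qquad T=4(1-\xi^2)w_{\xi\xi}+\dot w-4\xi w_\xi,\qquad Z=\dot w-2\xi w_\xi .
\]
Let $e$ be the unit vector in the direction of $\nabla\xi$. On the plane spanned by $x/r$ and $e$, the matrix $r^2D^2w$ has diagonal entries $A,T$ and off-diagonal entry $2\sqrt{1-\xi^2}(\dot w_\xi-w_\xi)$. Its other eigenvalues are $Z\pm2w_\xi$, each of multiplicity three. Therefore
\begin{equation}\label{eq:sigma2}
r^4\sigma_2(w)=T(A+6Z)-4(1-\xi^2)(\dot w_\xi-w_\xi)^2-12w_\xi^2+6AZ+15Z^2 .
\end{equation}
We first construct a homogeneous solution of $\sigma_2=0$ that vanishes on the cone.

\begin{lemma}\label{lem:phi}
There are $b>0$ and a function $\phi=\phi(r,\xi)\in C^5(\R^8)$, homogeneous of degree $b$, with $0\le\phi\le r^b$, $D^2\phi\in\overline{\Gamma_2}$ and $\sigma_2(\phi)=0$, such that
\begin{enumerate}[label=(\roman*)]
\item $|\xi^j\partial_\xi^j\phi|\le C\phi$ for $j\le2$ and $|\xi|\le\frac12$;
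\item $\Delta\phi\ge c\,\phi/(r^2\xi^2)$ for $\xi\ne0$;
\item $\phi\ge r^5$ if $r\ge1$ and $|\xi|\ge r^{-9/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $\phi=r^b\exp\big(-\int_{|\xi|}^1h(t)\,dt/t\big)$. By symmetry we may consider $\xi>0$. Here $\xi\phi_\xi=h\phi$, $A=b(b-1)\phi$, $Z=(b-2h)\phi$, and $A+6Z=E(h)\phi$ with $E(h)=b^2+5b-12h$. Put
\begin{align*}
P(h)&=h^2(7b-4-12h)-hE(h),\\
G(h)&=(b-4h)E(h)+6b(b-1)(b-2h)+15(b-2h)^2-12h^2 .
\end{align*}
By \eqref{eq:sigma2}, $\sigma_2(\phi)=0$ is equivalent to $4(1-\xi^2)(E\xi h'+P)+\xi^2G=0$. With $\tau=1-\xi$ this reads
\begin{equation}\label{eq:ode}
\tau\frac{dh}{d\tau}=\Psi(\tau,h):=\frac1{E(h)}\Big(\frac{\tau P(h)}\xi+\frac{\xi G(h)}{4(1+\xi)}\Big).
\end{equation}
As $b\to\infty$, the following polynomials in $s$ converge coefficientwise:
\[
b^{-2}E(bs)\to1,\qquad b^{-3}P(bs)\to-s(3s-1)(4s-1),\qquad b^{-3}G(bs)\to7-16s .
\]
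Put $h_0=\frac3{10}b$. For large $b$, the function $G$ has a zero $h_1=(\frac7{16}+o(1))b$ with $G'(h_1)<0$. We fix $b$ so large that $E>0$ on $[h_0,h_1]$ and
\[
P(h_0)>0,\qquad G(h_0)>0,\qquad P(h_1)<0,\qquad h_0>5,\qquad b-\tfrac94h_1\ge5 .
\]
The last inequality can be achieved because $\frac94\cdot\frac7{16}<1$.

At $(0,h_1)$ we have $\Psi=0$, $\Psi_h<0$ and $\Psi_\tau<0$. The Briot--Bouquet theorem \cite[Section~11.1]{Hil76} states that an analytic equation of the form \eqref{eq:ode}, with $\Psi(0,h_1)=0$ and $\Psi_h(0,h_1)$ not a positive integer, has an analytic solution with $h=h_1$ at $\tau=0$. Its initial slope is $\Psi_\tau/(1-\Psi_h)<0$. Since $\Psi(\tau,h_0)>0>\Psi(\tau,h_1)$ for $0<\tau<1$, this solution extends to $0<\xi\le1$ and stays in $[h_0,h_1]$. Thus $r^b|\xi|^{h_1}\le\phi\le r^b|\xi|^{h_0}$, which gives (iii). By the equation, all the derivatives $(\xi\partial_\xi)^jh$ are bounded for $\xi\le\frac12$. This gives (i), for every $j$. Since $b>h_0>5$, it also gives $\phi\in C^5(\R^8)$.

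From $\sigma_2(\phi)=0$ we get $|\Delta\phi|=|D^2\phi|$, so $r^2|\Delta\phi|\ge\max\{A,|T|\}$. As $r^2\Delta\phi-T=E\phi>0$ off the cone, $\Delta\phi$ is positive there, and $D^2\phi\in\overline{\Gamma_2}$. Finally, \eqref{eq:sigma2} gives $ET\ge(12h_0^2\xi^{-2}-C)\phi$. This proves (ii) for small $|\xi|$, and for the other values (ii) follows from $A=b(b-1)\phi$.
\end{proof}

Next we perturb $\phi$ by a bounded function to obtain a uniformly strict subsolution. Put $\psi=-(1+r^2)^{-1/8}$. The tangential eigenvalue of $D^2\psi$ is $\frac14(1+r^2)^{-9/8}$, and the ratio of the radial eigenvalue to it lies in $(-\frac54,1]$. Hence $\psi$ is admissible, and
\begin{equation}\label{eq:psi}
\Delta\psi-|D^2\psi|\ge c(1+r)^{-9/4},\qquad c\,\mathrm{Id}\le(1+r)^{9/4}S(D^2\psi)\le C\,\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:sub}
There are $\varepsilon_1>0$ and an admissible $\underline u\in C^5(\R^8)$ with $\phi+\psi\le\underline u\le\phi$ and $\sigma_2(\underline u)\ge\varepsilon_1$ in $\R^8$.
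\end{lemma}

\begin{proof}
Let $0\le\vartheta\in C_c^\infty((-2,2))$ satisfy $\vartheta(t)=t^2$ on $[-1,1]$. Let $\zeta(r)\ge0$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Put
\[
\chi=\zeta(r)\,r^{-1/4}\vartheta(r^{9/4}\xi),\qquad\underline u=\phi+\psi+\varepsilon\chi .
\]
For small $\varepsilon>0$ we have $\phi+\psi\le\underline u\le\phi$. Moreover
\[
\sigma_2(\underline u)=\sigma_2(\psi)+\big[\mathcal B(\phi,\psi)+\varepsilon\mathcal B(\phi,\chi)\big]+\varepsilon\mathcal B(\psi,\chi)+\varepsilon^2\sigma_2(\chi).
\]
Let $r\ge2$. On the support of $\chi$ we have $|\xi|\le2r^{-9/4}<\frac12$, and
\[
|(r\partial_r)^i\partial_\xi^j\chi|\le Cr^{-1/4}r^{9j/4}\le Cr^{-1/4}|\xi|^{-j}\qquad(i+j\le2).
\]
Each term of \eqref{eq:sigma2} contains at most two $\xi$-derivatives that are not accompanied by a factor $\xi$. So \eqref{eq:sigma2}, its polarization and Lemma~\ref{lem:phi}(i) give
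\[
|\sigma_2(\chi)|\le C,\qquad|\mathcal B(\phi,\chi)|\le Cr^{-17/4}\phi/\xi^2 .
\]
By \eqref{eq:garding}, \eqref{eq:psi} and Lemma~\ref{lem:phi}(ii), $\mathcal B(\phi,\psi)\ge cr^{-17/4}\phi/\xi^2$. Hence, for small $\varepsilon$, the bracket is at least $cr^{-17/4}\phi$. Also
\[
D^2\chi=4(1-\xi^2)r^{9/4}\vartheta''(r^{9/4}\xi)\,e\otimes e+O(1).
\]
By \eqref{eq:psi}, it follows that $|\mathcal B(\psi,\chi)|\le C$, and that $\mathcal B(\psi,\chi)\ge c-Cr^{-9/4}$ where $|\xi|\le r^{-9/4}$.

Thus $\sigma_2(\underline u)\ge\varepsilon(c-Cr^{-9/4})-C\varepsilon^2$ where $|\xi|\le r^{-9/4}$. Where $|\xi|\ge r^{-9/4}$, Lemma~\ref{lem:phi}(iii) gives $\sigma_2(\underline u)\ge cr^{3/4}-C$. So there is $R_1$ such that $\sigma_2(\underline u)\ge c\varepsilon$ outside $B_{R_1}$ for all small $\varepsilon$. On $\overline{B_{R_1}}$ we have $\sigma_2(\phi+\psi)\ge\sigma_2(\psi)>0$, and we fix $\varepsilon$ so small that $\sigma_2(\underline u)>0$ there too. Then $\Delta\underline u$ never vanishes. It is positive at the origin, so $\underline u$ is admissible.
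\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Put $\lambda=\varepsilon_1/(5e^2)$.

\medskip\noindent\textit{Step 1: stability between the barriers.} Let $0\le t\le1$, and let $u$ be an admissible solution of $\sigma_2(u)=f:=\lambda e^{-tu}$ with $\underline u\le u\le\phi$. Then $u\ge-1$, so $f\le\varepsilon_1/5$. The function $z=1+u-\underline u$ takes values in $[1,2]$, and \eqref{eq:garding} gives
\begin{equation}\label{eq:z}
S^{ij}z_{ij}+tfz=2f-\mathcal B(u,\underline u)+tfz\le4f-2\sqrt{\varepsilon_1f}<0 .
\end{equation}

\medskip\noindent\textit{Step 2: solutions in balls.} Consider $\sigma_2(u)=\lambda e^{-tu}$ in $B_R$, with $u=\underline u$ on $\partial B_R$. Every admissible solution satisfies $u\le\phi$ by comparison. If $u\ge-2$, then $\sigma_2(u)\le\varepsilon_1$, and comparison improves this to $u\ge\underline u\ge-1$.

Consider the set of $t\in[0,1]$ for which there is an admissible solution $u\ge\underline u$ in $C^3(\overline{B_R})$. By Lemma~\ref{lem:classical}(i) and comparison, this set contains $0$ and is closed. By \eqref{eq:z}, the linearized operator satisfies the maximum principle and is therefore invertible. The implicit function theorem gives solutions for nearby $t$. They satisfy $u\ge-2$, hence $u\ge\underline u$. So the set is also open, and we obtain a solution $u_R$ for $t=1$.

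\medskip\noindent\textit{Step 3: the limit.} By Lemma~\ref{lem:classical}(ii), the gradients of $u_R$ are locally bounded, uniformly in $R$. Along a sequence $R\to\infty$, the functions $u_R$ converge locally uniformly to a viscosity subsolution $u$ of $\sigma_2(u)=\lambda e^{-u}$, with $\underline u\le u\le\phi$. Since $\sigma_2(\phi)=0$, the function $\phi$ cannot touch $u$ from above. Hence $u<\phi$.

Given a compact set, choose $\delta>0$ with $u<\phi-4\delta$ on it, and put $w=\phi+\delta(\psi-1)$. This function is admissible, and $w-u_R\ge\delta$ on the compact set for large $R$. Since $u_R\ge\phi+\psi$, the set $\{u_R<w\}$ lies in the bounded set $\{\psi<-\delta\}$. Lemma~\ref{lem:classical}(iii) therefore bounds $D^2u_R$ on the compact set, uniformly in $R$. By the Evans--Krylov and Schauder estimates, $u$ is a smooth admissible solution in $\R^8$. It is stable by \eqref{eq:z}, and $-1\le u\le|x|^b$. The function $u-\log\lambda$ is the required solution of \eqref{eq:E}.
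\end{proof}

\end{document}
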